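\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\Lap}{(-\Delta)^{\alpha/2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A pointwise proof of a blowup criterion]{A pointwise proof of the Biler--Zienkiewicz\\ blowup criterion in chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Biler--Zienkiewicz criterion for blowup of radial solutions of the parabolic-elliptic Keller--Segel system is derived, with its sharp constant, from an upper bound for a function of one variable. The argument applies to weak solutions of arbitrary growth, and to fractional diffusion.
\end{abstract}

\maketitle

\section{Introduction and main results}

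This note concerns nonnegative radial solutions of the problem
\begin{align}
u_t-\Delta u+\nabla\cdot(u\nabla v)&=0, &&x\in\R^d,\ t>0,\label{equ}\\
\Delta v+u&=0, &&x\in\R^d,\ t>0,\label{eqv}\\
u(\cdot,0)&=u_0\ge0, &&\label{ini}
\end{align}
with $d\ge2$. In biology, $u$ is the density of cells attracted by a chemical $v$ which they produce. In astrophysics, it is the density of a self-gravitating cloud. In both cases the attraction may overcome diffusion in a finite time.

Biler and Zienkiewicz \cite[Theorem 2.2]{BZ} proved that a radial solution blows up no later than $T$ if $T\e^{T\Delta}u_0(0)>C(d)$, where
\begin{equation}\label{Cd}
C(d)=\frac{16}{\Gamma\left(\frac d2\right)}\int_0^\infty\frac{s^{d+1}\e^{-s^2}}{4s^2+2(d-2)}\dd s
=\int_{\R^d}\frac{2|x|^2\,g_\tau(x)}{|x|^2+2(d-2)\tau}\dd x .
\end{equation}
Here $g_\tau$ is the heat kernel and $\tau>0$ is arbitrary. The two integrals agree by the substitution $|x|=2\sqrt\tau\,s$. We give
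\begin{itemize}
\item a simpler proof of this theorem, which includes the case of equality and needs no condition at spatial infinity (Theorem \ref{main});
\item the same proof for the fractional version \cite[Theorem 3.2]{BZ} of the criterion (Theorem \ref{frac}).
\end{itemize}

The proof in \cite{BZ} follows Fujita \cite{Fu} and studies the moment $W(t)=\int g_{T-t}u\dd x$. Two radial integrations by parts express $W'$ and $W$ as a quadratic and a linear functional of the mass distribution function. A weighted Cauchy inequality compares these functionals, and the resulting Riccati inequality is then solved.

We keep the Gaussian weight of \cite{BZ}, but none of these steps. Instead, we observe that a spherical shell enclosing the mass $\xi$ lowers $(T-t)^2W$ at a rate of at most $h(\xi)$ per unit mass, \emph{whatever its radius}. The total rate is therefore at most $\int_0^\infty h(\xi)\dd\xi$. This number does not depend on the solution, and it equals $C(d)$.

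\medskip
\noindent{\bf Notation.}
We write $g_\tau(x)=(4\pi\tau)^{-d/2}\e^{-|x|^2/4\tau}$, $a_+=\max\{a,0\}$, and $\sigma_d=2\pi^{d/2}/\Gamma(\frac d2)$ for the area of the unit sphere. Radial functions are identified with functions of $r=|x|$. Integrals without limits are taken over $\R^d$.

\section{Finite time blowup of radial solutions}

Blowup under a large radial concentration of $u_0$ was obtained from local moments in \cite{BKZ}. For radially decreasing data and $d\ge3$, a short argument based on Jensen's inequality is given in \cite[Section 3]{SW}, but it does not yield the constant \eqref{Cd}. Criteria of another kind, obtained by comparison methods, are in \cite{Na}. We know of no proof of the criterion with the constant \eqref{Cd} other than that of \cite{BZ}.

Two further ideas are borrowed. The mass distribution function is a standard tool, see e.g.\ \cite{JL}. Multiplying the Gaussian moment by a power of $T-t$ occurs in Wei's proof of blowup in the plane, see \cite{We} and the account in \cite{Ma}; there the power depends on the total mass.

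We first fix the class of solutions. Put
$$L=\partial_t+\Delta+\nabla v\cdot\nabla .$$
A \emph{radial solution on $[0,T)$} is a pair of functions $u\ge0$ and $v$, radial in $x$, with the following properties. For $0<t<T$ we have $u(t)\in L^1_{\rm loc}(\R^d)$, and \eqref{eqv} holds. The functions $u$ and $u\nabla v$ are locally integrable in $\R^d\times(0,T)$, and
\begin{equation}\label{weak}
\int\phi\, u\dd x\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int u\,L\phi\dd x\dd t,\qquad 0<t_1<t_2<T,
\end{equation}
for all smooth $\phi$ with compact support in $\R^d\times[t_1,t_2]$. Finally, $u(t)\to u_0$ against compactly supported continuous functions as $t\searrow0$, where $u_0$ may be a locally finite measure. Classical radial solutions belong to this class.

Only two elementary facts about radial densities will be used.

\begin{lemma}\label{radial}
Let $0\le u\in L^1_{\rm loc}(\R^d)$ and $v$ be radial, with $\Delta v+u=0$. Let $M(r)=\int_{\{|x|<r\}}u\dd x$. Then $v_r=-M/(\sigma_dr^{d-1})$, and every continuous $h\ge0$ on $[0,\infty)$ satisfies
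\begin{equation}\label{subst}
\int h(M(|x|))\,u(x)\dd x\le\int_0^\infty h(\xi)\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $v_r$ is the divergence theorem on the ball of radius $r$. The left side of \eqref{subst} is $\int_0^\infty h(M)M_r\dd r=\int_0^{M(\infty)}h(\xi)\dd\xi$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge2$. Every radial solution of \eqref{equ}--\eqref{ini} on $[0,T)$ satisfies
\begin{equation}\label{est}
(T-t)^2\|u(t)\|_\infty\ge T^2\e^{T\Delta}u_0(0)-C(d)\,t,\qquad 0<t<T.
\end{equation}
In particular, if $T\e^{T\Delta}u_0(0)\ge C(d)$, then $\|u(t)\|_\infty\ge C(d)/(T-t)$, and so $\lim_{t\nearrow T}\|u(t)\|_\infty=\infty$.
\end{theorem}

\begin{proof}
Let $\tau=T-t$, $G=g_\tau$ and $\psi=\tau^2G$. We have $G_t+\Delta G=0$ and $G_r=-rG/(2\tau)$. By Lemma \ref{radial}, $L\psi=-F(r,M(r,t))$, where
$$F(r,\xi)=\tau G(r)\Big(2-\frac{\xi}{2\sigma_dr^{d-2}}\Big).$$
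Fix $t$ and $\xi\ge0$. The function $F$ vanishes as $r\to\infty$, and
$$-F_r=rG(r)\Big(1-\frac{\xi}{m(r)}\Big),\qquad\text{where}\quad m(r)=\frac{4\sigma_dr^d}{r^2+2(d-2)\tau}.$$
Hence, for every $r>0$,
\begin{equation}\label{key}
F(r,\xi)\le h(\xi):=\int_0^\infty\rho\, G(\rho)\Big(1-\frac{\xi}{m(\rho)}\Big)_+\dd\rho .
\end{equation}
Since $\int_0^\infty(1-\xi/m)_+\dd\xi=m/2$, formulas \eqref{subst} and \eqref{Cd} give
\begin{equation}\label{area}
\int h(M)\,u\dd x\le\int_0^\infty h(\xi)\dd\xi=\frac12\int_0^\infty\rho\, G(\rho)\,m(\rho)\dd\rho=C(d).
\end{equation}
Thus $\int u\,L\psi\dd x\ge-C(d)$, and testing the equation with $\psi$ yields
\begin{equation}\label{mono}
\int\psi(x,t)\,u(x,t)\dd x\ge\int\psi(x,0)\,u_0(x)\dd x-C(d)\,t .
\end{equation}
This implies \eqref{est}, because $\int G\dd x=1$.

It remains to justify \eqref{mono}, since $\psi$ does not have compact support. We use a convex truncation, as in Kato's inequality \cite{Ka}. Take a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,\varepsilon]$ and $\Phi'=1$ on $[2\varepsilon,\infty)$. Then $\phi=\Phi(\psi)$ is admissible in \eqref{weak}, and $(\psi-2\varepsilon)_+\le\phi\le\psi$. As $0\le\Phi'\le1$ and $h\ge0$, inequality \eqref{key} gives
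$$L\phi=\Phi'(\psi)L\psi+\Phi''(\psi)|\nabla\psi|^2\ge-h(M).$$
By \eqref{area} and \eqref{weak}, with $t_2=t$ and $t_1\searrow0$, we get \eqref{mono} with $\phi$ in place of $\psi$. Now let $\varepsilon\searrow0$ and use monotone convergence.
\end{proof}

\begin{remark}[Size of the constant]
As stated in \cite{BZ}, $C(d)\in[1,2]$. Indeed,
$$C(d)=2\int\big(1+2(d-2)|x|^{-2}\big)^{-1}g_1\dd x\le2,$$
with equality for $d=2$. For $d\ge3$ we have $2(d-2)\int|x|^{-2}g_1\dd x=1$, so $C(d)\ge1$ by Jensen's inequality.
\end{remark}

\begin{remark}[The meaning of $m$]
For $d\ge3$, the function $m$ is the mass distribution of the explicit selfsimilar solution from \cite{BCKSV}, which blows up at time $T$. In \cite{BZ} it appears as the case of equality in the Cauchy inequality. Here it appears because \eqref{key} is an equality when $m(r)=\xi$: the explicit solution puts each shell at the radius that maximizes $F$.

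By Fubini's theorem and \eqref{area}, its initial datum satisfies $T\e^{T\Delta}u_0(0)=C(d)$. Delaying its blowup time slightly gives solutions bounded on $[0,T]$ for which this quantity is arbitrarily close to $C(d)$. So the constant cannot be lowered. For $d=2$ we have $m\equiv8\pi$, the critical mass.
\end{remark}

\begin{remark}[Growth of the moment]
The lower bound for $W(t)=\int Gu\dd x$ obtained in \cite{BZ} from the Riccati inequality also follows. Let $0<W(0)<\infty$, $S=C(d)/W(0)$ and $t<\min\{S,T\}$. Take $\psi=(S-t)^2G$ in the proof above. With $\theta=(S-t)/\tau$ we get
$$L\psi=-\theta F(r,\theta M)\ge-\theta h(\theta M),$$
and $\theta h(\theta\,\cdot)$ has the same integral as $h$. So \eqref{mono} still holds, and it now reads $W(t)\ge C(d)/(S-t)$.
\end{remark}

\section{Blowup for the system with fractional diffusion}

Let $\alpha\in(0,2)$, and replace $\Delta$ by $-\Lap$ in \eqref{equ} and in $L$. Radial solutions are defined as before. To give \eqref{weak} a meaning, we also require $(1+|x|)^{-d-\alpha}u$ to be integrable on each strip $\R^d\times[t_1,t_2]$ with $0<t_1<t_2<T$.

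The kernel of $\e^{-\tau\Lap}$ has the form $P_\tau(x)=\tau^{-d/\alpha}R(\tau^{-1/\alpha}|x|)$. It is smooth, has bounded derivatives in $x$, and vanishes at infinity. By Bochner's subordination formula \cite[Ch.~IX.11]{Yo}, there is a probability measure $\mu$ on $(0,\infty)$ such that $R=\int_0^\infty g_\lambda\,\mu({\rm d}\lambda)$. For $r>0$,
\begin{equation}\label{ab}
\begin{aligned}
a_\lambda&:=-g_\lambda'=\frac{r}{2\lambda}\,g_\lambda>0,\\
b_\lambda&:=(r^{1-d}g_\lambda')'=\frac{r^2+2(d-2)\lambda}{4\lambda^2r^{d-1}}\,g_\lambda>0 .
\end{aligned}
\end{equation}
Averaging in $\lambda$ gives $R'<0$ and $(r^{1-d}R')'>0$. The constant of \cite[Theorem 3.2]{BZ} is
$$C_\alpha(d)=2\sigma_d\int_0^\infty\frac{(R')^2}{(r^{1-d}R')'}\dd r .$$

\begin{theorem}\label{frac}
Let $d\ge2$ and $\alpha\in(0,2)$. Every radial solution of the fractional system on $[0,T)$ satisfies
$$(T-t)^2\|u(t)\|_\infty\ge T^2\e^{-T\Lap}u_0(0)-C_\alpha(d)\,t,\qquad 0<t<T.$$
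In particular, $\lim_{t\nearrow T}\|u(t)\|_\infty=\infty$ if $T\e^{-T\Lap}u_0(0)\ge C_\alpha(d)$.
\end{theorem}

\begin{proof}
Let $\tau=T-t$, $P=P_\tau$, $\psi=\tau^2P$ and $k=-P_r/(\sigma_dr^{d-1})$. Then $P$ and $k$ decrease to $0$ as $r\to\infty$, with $P_r<0$ and $k_r<0$. By Lemma \ref{radial}, $L\psi=-F(r,M)$, where now
$$F(r,\xi)=2\tau P(r)-\tau^2\xi\,k(r)\le h(\xi):=\int_0^\infty\big(2\tau|P_r|-\tau^2\xi\,|k_r|\big)_+\dd r .$$
Integrating in $\xi$ and then rescaling $r$, we find
$$\int_0^\infty h(\xi)\dd\xi=2\int_0^\infty\frac{P_r^2}{|k_r|}\dd r=C_\alpha(d).$$
For $\Phi$ as before, insert $\Phi(b)-\Phi(a)\ge\Phi'(a)(b-a)$ into the singular integral defining $\Lap$. This gives the C\'ordoba--C\'ordoba inequality \cite{CC},
$$-\Lap\Phi(\psi)\ge-\Phi'(\psi)\Lap\psi .$$
Hence $L\Phi(\psi)\ge\Phi'(\psi)L\psi\ge-h(M)$. We conclude from \eqref{subst} and \eqref{weak} as in Theorem \ref{main}.
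\end{proof}

\begin{remark}[Comparison of the constants]
By the Cauchy inequality with respect to $\mu$,
$$\frac{(R')^2}{(r^{1-d}R')'}\le\int_0^\infty\frac{a_\lambda^2}{b_\lambda}\,\mu({\rm d}\lambda).$$
By \eqref{ab} and \eqref{Cd}, we have $2\sigma_d\int_0^\infty a_\lambda^2/b_\lambda\dd r=C(d)$ for every $\lambda$. Therefore $C_\alpha(d)\le C(d)\le2$ for all $d\ge2$ and $\alpha\in(0,2)$. This improves the bound $C_\alpha(d)\le 2d/(d-2)$ given in \cite{BZ} for $d\ge3$.
\end{remark}

\end{document}
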